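\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Fulton-Hansen theorem]{A short proof of the Fulton-Hansen theorem \\ for almost homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Koll\'ar-Landesman theorem on fundamental groups of intersections without stratification theory, by counting components on a finite cover. The published statement needs a correction, which we supply together with counterexamples.
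\end{abstract}

\maketitle

By the Fulton-Hansen theorem \cite{FH}, two irreducible closed subvarieties $Y_1,Y_2\subset \PP^n$ have connected intersection when their dimensions add up to more than $n$. There is a companion statement for fundamental groups, which allows the $Y_i$ to be locally closed. If they are normal and have been moved into general position, then $\pi_1(Y_1\cap Y_2)$ maps onto $\pi_1(Y_1)\times\pi_1(Y_2)$. See \cite{Del, FL}, and \cite{Lan} for a related result on \'etale fundamental groups.

Koll\'ar and Landesman \cite[Theorems 2 and 9]{KL} extend this to varieties with a group action that has a fixed point and a dense orbit. In characteristic $0$ their proof uses that the family of all intersections is generically a topological fiber bundle. This rests on Whitney stratifications of morphisms, Thom's isotopy lemma and Nagata's compactification theorem; see \cite[Remark 7]{KL}.

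Here we avoid these tools, as well as Kleiman's transversality theorem. On a finite \'etale cover, the assertion is a count of irreducible components, valid in every characteristic. In characteristic $0$ a single cover suffices, and to find it we need only Ehresmann's theorem for a family of smooth curves.

\begin{notation}\label{basic.not}
The base field $k$ is algebraically closed. A smooth connected algebraic group $G$ acts on a variety $X$ of positive dimension, with a fixed point $x_0$ and a dense open orbit $X^\circ$. The stabilizer $H$ of a point of $X^\circ$ has $h$ connected components. Given $p_i:Y_i\to X$, we write $Y_i^\circ:=p_i^{-1}(X^\circ)$, and $gY_i$ stands for $Y_i$ with the map $g\circ p_i$. A property holds for {\it general} $g$ if it holds on a dense Zariski open subset of $G$.

As in \cite{KL}, $\pi_1$ is topological if $k=\CC$ and \'etale otherwise. A family of homomorphisms to $\Gamma$, indexed by general $g\in G$, is {\it surjective on finite quotients} if, for each continuous finite quotient of $\Gamma$, the composite map is onto for general $g$. The open set may depend on the quotient.
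\end{notation}

Here is the basic case. Theorem~\ref{main.thm} covers all characteristics, all stabilizers and arbitrary morphisms $Y_i\to X$.

\begin{thm}\label{intro.thm}
Let $k=\CC$ and let $H$ be connected. Let $Y_1,Y_2\subset X$ be normal, irreducible, locally closed subvarieties through $x_0$. Suppose that, for general $(g_1,g_2)$, the connected component of $x_0$ in $g_1Y_1\cap g_2Y_2$ meets $X^\circ$. Then
$$
\pi_1(g_1Y_1\cap g_2Y_2,x_0)\to \pi_1(Y_1,x_0)\times\pi_1(Y_2,x_0)
$$
is surjective for general $(g_1,g_2)$.
\end{thm}

The hypothesis differs from the published one, and some change is unavoidable. In \cite[Theorem 9]{KL} the varieties are normal, the maps $p_i:(Y_i,y_i)\to (X,x_0)$ are quasi-finite, and it is assumed that
\begin{enumerate}
\item[(a)] $1\leq \dim (Y_1^\circ\times_XY_2^\circ)\leq \dim Y_1+\dim Y_2-\dim X$, and
\item[(b)] $z_0=(y_1,y_2)$ is a {\it good limit point} of $Y_1\times_XY_2$, that is, it lies in the closure of $Y_1^\circ\times_XY_2^\circ$.
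\end{enumerate}
There are two conclusions for general $(g_1,g_2)$. The image of $\pi_1(g_1Y_1\times_Xg_2Y_2,z_0)$ has index at most $h$ (on finite quotients if $\chr k>0$), and the closure of $g_1Y_1^\circ\times_Xg_2Y_2^\circ$ has at most $h$ connected components.

{\it Both conclusions are false as stated, and so is} \cite[Theorem 2]{KL}; see Examples~\ref{cone.exmp}--\ref{torus.exmp}. The proof of \cite[Lemma 6]{KL} uses that (b) holds for {\it general translates} of the $Y_i$, and this does not follow from (a) and (b). With (b) assumed for general translates, Theorem~\ref{main.thm} gives the first conclusion in full, and the second when $h=1$. For $h>1$ the second is still false (Example~\ref{pairs.exmp}), and we prove it for the components that meet the fiber over $x_0$. For fundamental groups we need only the weaker hypothesis of Theorem~\ref{intro.thm}, which is optimal in the sense of Proposition~\ref{sharp.prop}. We do not use (a) or the normality of $X$.

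The incidence variety and its constant section are taken from \cite{KL}, and Lemma~\ref{finite.lem} develops the treatment of positive characteristic in \cite[Paragraph 8]{KL}. That a covering family through a point yields a subgroup of finite index is an idea going back to Campana \cite{Cam}. In \cite{Kol}, Koll\'ar obtains finite index from chains and then works on a finite cover, again using generic topological triviality. Lemma~\ref{curves.lem} follows that plan, with chains of curves drawn inside the intersections.

We first prove Theorem~\ref{main.thm}. We then show how to check its hypothesis on a single translate, and end with the counterexamples.

\subsection*{Proof of the main theorem}{\ }

Let $\eta$ be the generic point of $G$. We begin with a standard fact.

\begin{lem}\label{spread.lem}
Let $J\to G$ be a morphism of finite type with a section $\sigma$. Let $W$ be the connected component of $\sigma(\eta)$ in $J_\eta$, and $\overline W\subset J$ its closure. Then $W$ is geometrically connected and, for general $g$, the fiber $\overline W_g$ is the connected component of $\sigma(g)$ in $J_g$.
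\end{lem}

Proof. A connected scheme with a rational point is geometrically connected \cite[4.5.13]{EGA}, and this property spreads from the generic fiber of $\overline W$ to the general one \cite[9.7.7]{EGA}. The closures of $W$ and $J_\eta\setminus W$ partition $J$ over $\eta$, hence over a dense open subset of $G$. Finally, $\sigma(G)\subset\overline W$. \qed

\begin{notation}\label{inc.not}
The product structure of $Y_1\times Y_2$ plays no role. Let $Y$ be any normal, irreducible variety, $p=(p_1,p_2):Y\to X\times X$ a morphism, and $z_0\in Y$ a point over $(x_0,x_0)$. Set
$$
I:=\{(g,y)\in G\times Y : gp_1(y)=p_2(y)\}.
$$
Let $Z_g\subset Y$ be the fiber of $I$ over $g\in G$, and let $Y^\circ$, $I^\circ$, $Z_g^\circ$ be the preimages of $X^\circ\times X^\circ$. If $Y=Y_1\times Y_2$, then $g_1Y_1\times_Xg_2Y_2=Z_g$ for $g=g_2^{-1}g_1$.

Since $x_0$ is fixed, $z_0$ gives a section of $I\to G$. Let $W$ be the connected component of $z_0$ in $I_\eta$, and put
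$$
\Gamma_g:=\operatorname{im}\bigl[\pi_1(Z_g,z_0)\to\pi_1(Y,z_0)\bigr].
$$
Our hypothesis will be that
$$
\mbox{for general $g$, the connected component of $z_0$ in $Z_g$ meets $Y^\circ$.}
\eqno{(*)}
$$
This holds if $z_0$ is a good limit point of $Z_g$, meaning $z_0\in\overline{Z_g^\circ}$, for general $g$. By Lemma~\ref{spread.lem}, $(*)$ is equivalent to $W\cap I^\circ\neq\emptyset$. If it fails, then the component in question misses $Y^\circ$ for general $g$.

{\it Galois covers} are connected, finite, \'etale and pointed. The group $Q$ of a Galois cover $(Y',z_0')\to (Y,z_0)$ is thus a quotient of $\pi_1(Y,z_0)$.
\end{notation}

\begin{lem}\label{count.lem}
$I^\circ$ has at most $h$ irreducible components, and each dominates $Y$.
\end{lem}

Proof. The projection $I^\circ\to Y^\circ$ is a base change of
$$
\alpha: G\times X^\circ\to X^\circ\times X^\circ,\qquad (g,x)\mapsto (x,gx).
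$$
Let $G\times G$ act on the source by $(u,v)(g,x)=(vgu^{-1},ux)$. Then $\alpha$ is equivariant and its target is homogeneous, so generic flatness shows that $\alpha$ is flat. Hence every irreducible component of $I^\circ$ dominates $Y$. The geometric fibers of $\alpha$ are translates of $H$, so the generic fiber of $I^\circ\to Y^\circ$ has at most $h$ irreducible components. \qed

\begin{lem}\label{finite.lem}
Assume $(*)$, and let $Y'\to Y$ be a Galois cover with group $Q$. For general $g$, the image of $\Gamma_g$ in $Q$ is a fixed subgroup $\Gamma_Q$ of index at most $h$.
\end{lem}

Proof. Set $I':=I\times_YY'$. Let $W'$ be the connected component of $z_0'$ in $I'_\eta$, and $\Gamma_Q\subset Q$ its stabilizer. The image of $\Gamma_g$ consists of those $q\in Q$ for which $qz_0'$ and $z_0'$ lie in the same connected component of $I'_g$. (Over $\CC$, the Zariski and Euclidean connected components agree.) By Lemma~\ref{spread.lem}, for general $g$ this happens exactly when $qz_0'\in W'$, that is, when $q\in\Gamma_Q$.

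The translates $qW'$ are $[Q:\Gamma_Q]$ distinct connected components of $I'_\eta$. Each maps onto $W$, so each meets $(I')^\circ$ by $(*)$. Thus $(I')^\circ$ has at least $[Q:\Gamma_Q]$ irreducible components. But $Y'$ is normal and connected, hence irreducible, so Lemma~\ref{count.lem} applied to $Y'$ shows that there are at most $h$. \qed

\begin{lem}\label{curves.lem}
Assume $(*)$ and $\chr k=0$. Then there is a Galois cover $Y'\to Y$ such that $\pi_1(Y',z_0')\subset\Gamma_g$ for general $g$.
\end{lem}

Proof. {\it The curves.} Since $W\cap I^\circ$ is nonempty and open in $I^\circ_\eta$, it contains the generic point $\xi$ of an irreducible component of $I^\circ$. This point lies over $\eta$ and, by Lemma~\ref{count.lem}, over the generic point of $Y$. Let $\Omega$ be an algebraic closure of $k(\xi)$. Then $z_0$ and $\xi$ give distinct points of the connected scheme $W\times_{k(G)}\Omega$. Any two points of an irreducible variety lie on an irreducible curve \cite[p.~56]{Mum}, so we can join $z_0$ to $\xi$ by a chain of irreducible curves. Let $C_1,\dots,C_m$ be their normalizations, with starting and end points $a_i\neq b_i$ on $C_i$.

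These data, together with the smooth completions $\bar C_i$ and their points at infinity, are defined over a finite extension of $k(\xi)$. Spread them out over a smooth, irreducible $k$-variety $T$ with that function field. After shrinking $T$, we have a dominant morphism $\gamma:T\to G$, each $\bar C_i\to T$ is smooth and projective with connected fibers, and $a_i$, $b_i$ and the points at infinity are pairwise disjoint sections. Glue the $C_i$ by identifying $b_i$ with $a_{i+1}$. We obtain a family of connected curves $C\to T$, with sections $a=a_1$ and $b=b_m$, and a morphism $f:C\to Y$ such that
$$
f(C_t)\subset Z_{\gamma(t)},\qquad f\circ a\equiv z_0,\qquad f\circ b \mbox{ is dominant}.
$$

{\it The cover.} Take a closed point of the generic fiber of $f\circ b$, pass to the Galois closure of its residue field over $k(Y)$, and spread out. This gives a Galois cover $V$ of a dense open $Y^*\subset Y$ such that $V\to Y$ factors through $f$. As $Y$ is normal, $\pi_1(Y^*)\to\pi_1(Y)$ is onto \cite[0.7.B]{FL}. So the image $N$ of $\pi_1(V)$ in $\pi_1(Y)$ is a normal subgroup of finite index; in particular it does not depend on base points. Let $Y'\to Y$ be the corresponding cover. It is algebraic even when $k=\CC$: over $Y^*$ it is $V/A$ for a subgroup $A$ of the Galois group, so, being normal and finite over $Y$, it is the normalization of $Y$ in $k(V/A)$.

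{\it The inclusion.} Since $\gamma(T)$ contains a dense open subset of $G$, it remains to prove
$$
N\subset f_*\pi_1\bigl(C_t,a(t)\bigr)\qtq{for every} t\in T(k).
\eqno{(\ref{curves.lem}.1)}
$$
Let $k=\CC$. By Ehresmann's theorem, a proper submersion with finitely many disjoint sections is locally trivial, compatibly with the sections. (Lift the coordinate vector fields of the base to fields tangent to the sections, and integrate.) Applying this to each $\bar C_i$, we see that $C\to T$ is a fiber bundle. So $\pi_1(C,a(t))$ is generated by loops in the fiber $C_t$ and loops in the section $a(T)$. Since $f$ contracts the section,
$$
f_*\pi_1\bigl(C_t,a(t)\bigr)=f_*\pi_1\bigl(C,a(t)\bigr)\supset N.
$$

For other $k$, we may test (\ref{curves.lem}.1) in the group of each Galois cover $Y''\to Y$. There it says that the stabilizer of a connected component of $V\times_YY''$ is contained in that of a connected component of $C_t\times_YY''$. Connected components are unchanged by extensions of algebraically closed fields. All our data, including $t$ and $Y''$, are defined over a countable algebraically closed subfield of $k$. Embedding it in $\CC$ reduces us to the previous case. \qed

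\begin{thm}\label{main.thm}
With Notations~\ref{basic.not} and \ref{inc.not}, the following hold.
\begin{enumerate}
\item Assume $(*)$. There is a subgroup $\Gamma\subset\pi_1(Y,z_0)$ of index at most $h$ that contains $\Gamma_g$ for general $g$, such that
$$
\pi_1(Z_g,z_0)\to\Gamma
$$
is surjective for general $g$ if $\chr k=0$, and surjective on finite quotients if $\chr k>0$. When $Y=Y_1\times Y_2$, the same is true with $\pi_1(Y_1,y_1)\times\pi_1(Y_2,y_2)$ in place of $\pi_1(Y,z_0)$.
\item If $p^{-1}(x_0,x_0)$ is finite then, for general $g$, it meets at most $h$ connected components of $\overline{Z_g^\circ}$.
\item If $h=1$ and $z_0$ is a good limit point of $Z_g$ for general $g$, then $\overline{Z_g^\circ}$ is connected for general $g$.
\end{enumerate}
\end{thm}

Proof. If $\chr k=0$, let $Q$ be the group of the cover in Lemma~\ref{curves.lem}. For general $g$, the group $\Gamma_g$ contains the kernel of $\pi_1(Y,z_0)\to Q$, and its image is $\Gamma_Q$ by Lemma~\ref{finite.lem}. So it equals the preimage $\Gamma$ of $\Gamma_Q$.

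If $\chr k>0$, choose a finite quotient $Q_0$ for which $[Q_0:\Gamma_{Q_0}]\leq h$ is largest. The preimage $\Gamma$ of $\Gamma_{Q_0}$ contains $\Gamma_g$ for general $g$. If $Q$ is a finite quotient dominating $Q_0$, then $\Gamma_Q$ is contained in the image of $\Gamma$, and equals it by maximality. Every finite quotient of the open subgroup $\Gamma$ factors through its image in such a $Q$.

The last assertion of (1) follows since $\pi_1(Y_1\times Y_2)\to\pi_1(Y_1)\times\pi_1(Y_2)$ is onto.

For (2) and (3), let $J\subset I$ be the closure of $I^\circ$. Then $J_g=\overline{Z_g^\circ}$ for general $g$, because density in the fibers is a constructible condition \cite[9.5.3]{EGA}. By Lemma~\ref{count.lem}, $J_\eta$ has at most $h$ connected components. For $z\in p^{-1}(x_0,x_0)$, either $z\notin J_g$ for general $g$, or $z$ gives a section of $J\to G$. In the latter case, Lemma~\ref{spread.lem} identifies the connected component of $z$ in a general $J_g$ with the fiber of the closure of one of these components. This proves (2). In (3), $J$ is irreducible and $z_0$ gives a section, so that closure is all of $J$. \qed
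\medskip

Theorem~\ref{intro.thm} is the case $k=\CC$, $h=1$ of (1).

\subsection*{Fulton-Hansen-type theorems}{\ }

When $X$ is smooth at $x_0$, one translate is enough to check the hypothesis.

\begin{cor}\label{one.cor}
Assume that $X$ is smooth at $x_0$ and that, for some $g\in G$,
$$
\dim_{z_0}(Z_g\setminus Z_g^\circ)<\dim Y-\dim X.
$$
Then $z_0$ is a good limit point of $Z_g$ for general $g$, so Theorem~\ref{main.thm} applies.
\end{cor}

Proof. The local fiber dimension of $I\setminus I^\circ\to G$ is upper semicontinuous \cite[13.1.3]{EGA}, so the inequality holds for general $g$. Near $z_0$, the subset $Z_g\subset Y$ is cut out by $\dim X$ equations. Its irreducible components through $z_0$ therefore have dimension at least $\dim Y-\dim X$, and must meet $Z_g^\circ$. \qed
\medskip

In particular, for smooth $X$, the assertion on fundamental groups in \cite[Theorem 9]{KL} is correct if (b) is strengthened to say that {\it every} irreducible component of $Y_1\times_XY_2$ through $z_0$ meets $Y_1^\circ\times_XY_2^\circ$. The inequality also holds in the applications to 2-transitive actions in \cite[Corollaries 10--12]{KL}, where $Z_g\setminus Z_g^\circ$ is finite. For projective space we get the following.

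\begin{cor}
Let $X=\PP^n$ and let $G\subset\PGL_{n+1}$ be the stabilizer of $x_0$. Assume that $p$ is quasi-finite and $\dim Y>n$. Then, for general $g\in G$, $Z_g$ is connected and $\pi_1(Z_g,z_0)\to\pi_1(Y,z_0)$ is surjective (on finite quotients if $\chr k>0$).
\end{cor}

Proof. Both $G$ and $H$ are open subsets of projective linear spaces, so $h=1$. The set $Z_g\setminus Z_g^\circ=p^{-1}(x_0,x_0)$ is finite, while every irreducible component of $Z_g$ has positive dimension. Thus $Z_g=\overline{Z_g^\circ}$, and we apply parts (1) and (3) of Theorem~\ref{main.thm}. \qed

\subsection*{Counterexamples}{\ }

All examples are over $\CC$. The first three have connected stabilizers and satisfy the hypotheses of both \cite[Theorem 2]{KL} and \cite[Theorem 9]{KL}. Related configurations appear in \cite[Examples 26--27]{KL}.

\begin{exmp}[A quadric cone]\label{cone.exmp}
Let $X$ be the normal threefold of $2\times2$ matrices of rank at most $1$, with $\GL_2\times\GL_2$ acting by $M\mapsto AMB^{-1}$. The orbits are $\{0\}$ and $X\setminus\{0\}$. The stabilizer of the matrix unit $E_{11}$ is given by the linear equations $A_{21}=B_{12}=0$, $A_{11}=B_{11}$, so it is connected. Take the smooth surfaces
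$$
Y_1=\left\{\begin{pmatrix} a& b\\ 0&0\end{pmatrix}\right\}
\qtq{and}
Y_2=\left\{\begin{pmatrix} a& b\\ a^2&ab\end{pmatrix} : a\neq1\right\}.
$$
Their intersection is the line $(a=0)$. It has the expected dimension, contains $0$ and meets $X^\circ$.

A general translate $gY_1$ consists of the matrices whose second row is $t$ times the first, for some $t\neq0,1$. It meets $Y_2$ where $(a-t)a=(a-t)b=0$. This is the disjoint union of the origin and the affine line $(a=t)$. So $gY_1\cap Y_2$ has trivial fundamental group at every base point, whereas $\pi_1(Y_1)\times\pi_1(Y_2)\cong\ZZ$.
\end{exmp}

\begin{exmp}[A smooth ambient space]\label{smooth.exmp}
Let $\gm^5$ act on $\Aff^5_{xyzuv}$, and take
$$
Y_1=(u=v=x),\qquad
Y_2=\bigl(u=x+x(y-x),\ v=x+x^2(z-x),\ x\neq1\bigr).
$$
Then $Y_1\cap Y_2$ is the union of the plane $P=(x=u=v=0)$, which misses $X^\circ$, and the curve $(x=y=z=u=v\neq1)$. A general translate of $Y_1$ is $(u=sx,\ v=tx)$ with $t\neq 1$. It meets $Y_2$ in $P$ and in a curve on which $x(z-x)=t-1$. So the connected component of the origin is the simply connected plane $P$, although $\pi_1(Y_2)\cong\ZZ$.
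\end{exmp}

\begin{exmp}[A disconnected closure]\label{torus.exmp}
Let $\gm^3$ act on $\Aff^3_{xyz}$, and take $Y_1=(y=x)$ and $Y_2=\bigl(y=x+x(z-x)^2\bigr)$. The closure of $Y_1^\circ\cap Y_2^\circ$ is the line $(x=y=z)$. For a general translate $gY_1=(y=cx)$, the closure of $gY_1^\circ\cap Y_2^\circ$ consists of the two disjoint lines
$$
y=cx,\qquad z-x=\pm\sqrt{c-1},
$$
although $h=1$. Both lines meet the $z$-axis, which lies in $gY_1\cap Y_2$. So $(*)$ holds, and it cannot replace the hypothesis in part (3) of Theorem~\ref{main.thm}.
\end{exmp}

Assumptions (a) and (b) are preserved when $Y_1$ is replaced by an open neighborhood of $y_1$. The next result shows that any assumption with this feature that yields the conclusion on fundamental groups must imply $(*)$.

\begin{prop}\label{sharp.prop}
Let $Y=Y_1\times Y_2$ with $Y_1^\circ\neq\emptyset$, and suppose that $(*)$ fails. After replacing $Y_1$ by a suitable open neighborhood of $y_1$, the conclusion of Theorem~\ref{main.thm}(1) fails.
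\end{prop}

Proof. We may assume that $Y_1$ is affine. Choose a nonzero regular function $\phi$ that vanishes on $Y_1\setminus Y_1^\circ$, scaled so that it takes the value $1$. Since $\phi(y_1)=0$, the function $1-\phi$ vanishes to some finite order $e\geq1$ along a prime divisor. Fix a prime $\ell>\max(e,h,\chr k)$ and remove $(\phi=1)$ from $Y_1$.

The equation $s^\ell=1-\phi$ now defines a connected \'etale $\ZZ/\ell$-cover of $Y_1$, which splits over $(\phi=0)$. For general $g$, the connected component of $z_0$ in $Z_g$ maps into $Y_1\setminus Y_1^\circ\subset(\phi=0)$. So $\Gamma_g$ has trivial image in $\ZZ/\ell$, while every subgroup of index at most $h$ maps onto $\ZZ/\ell$. \qed

\subsection*{An example with disconnected stabilizer}{\ }

Finally, we show that Theorem~\ref{main.thm}(2) does not extend to all connected components, even if $z_0$ is a good limit point for general translates.

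\begin{exmp}\label{pairs.exmp}
As in \cite[Example 31]{KL}, let $X$ be the quotient of $(\PP^2\times\PP^2)\setminus\Delta$ by the exchange of factors, where $\Delta$ is the diagonal. Fix $u\neq v$ in $\PP^2$, let $G\subset\PGL_3$ be the subgroup fixing both, and put $x_0=\{u,v\}$. The group $G$ is connected and acts simply transitively on the ordered pairs that complete $u,v$ to a projective frame. Hence $h=2$.

Let $D$ be a smooth conic through $u$ that misses $v$, and $L$ a general line through $v$. Set
$$
Y_1=(D\times\PP^2)\setminus\Delta,\qquad Y_2=(\PP^2\times L)\setminus\Delta,\qquad y_1=y_2=(u,v).
$$
Two ordered pairs have the same image in $X$ exactly when they are equal or differ by the exchange. Therefore
$$
gY_1\times_XY_2\cong\bigl((gD\times L)\setminus\Delta\bigr)\ \amalg\ \bigl(((gD\cap L)\times\PP^2)\setminus\Delta\bigr).
$$
For $g=1$ and for general $g$, the set $gD\cap L$ consists of two points off the line through $u$ and $v$. We get three disjoint irreducible surfaces, each meeting the preimage of $X^\circ$, and the first contains $z_0$. So (a) and (b) hold, also for general translates, but $\overline{Z_g^\circ}$ has $3>h$ connected components.
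\end{exmp}

\end{document}
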